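# Large normal subgroup growth by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnea and Schlage-Puchta proved that a profinite group with an open generalized Golod–Shafarevich subgroup has normal subgroup growth of type $n^{\log n}$. They proved the same for groups with large central extensions of elementary abelian groups as sections. We give short proofs of both theorems. A double count replaces the modular representation theory, and the theorem that open subgroups inherit the generalized Golod–Shafarevich property is no longer needed. In a separate final section we use the same double count to solve their Problem 2: normal growth of type $n^{\log n}$ always passes from a subgroup of finite index to the whole group.

## 1. Introduction

Fix a prime $p$. Logarithms are to base $p$ until Section 5. In profinite groups, subgroups are closed and generation is topological.

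Let $s_\Gamma(n)$ be the number of normal subgroups of index at most $n$ in a group $\Gamma$. We say that $\Gamma$ has *normal growth of type $n^{\log n}$* if $\log s_\Gamma(n)$ is $O(\log^2 n)$ but not $o(\log^2 n)$. Lubotzky [9] proved that $\log s_\Gamma(n)=O(\log^2 n)$ for every finitely generated abstract or profinite group. As in [1], we quote this universal upper bound. The content of Theorems A and B below is the lower bound.

### The theorems

Let $F$ be the free pro-$p$ group on a finite set $X$, and give each $x\in X$ a positive integer degree. Let $A=\mathbb F_p\langle\langle u_x:x\in X\rangle\rangle$ be the ring of non-commutative power series, with $\deg u_x=\deg x$. The degree of a series is the least degree of a monomial occurring in it, and $\deg 0=\infty$. Let $\mu:F\to A^\times$ be the Magnus homomorphism $x\mapsto 1+u_x$, and put $\deg w=\deg(\mu(w)-1)$ for $w\in F$. For $R\subseteq F$ and $0<t<1$, put
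$$\delta_t(X,R)=\sum_{x\in X}t^{\deg x}-\sum_{w\in R}t^{\deg w}-1 .$$
A pro-$p$ group is *generalized Golod–Shafarevich* (GGS) if it has a presentation $\langle X\mid R\rangle$ with $\delta_t(X,R)>0$ for some choice of degrees and of $t$.

**Theorem A** ([1, Theorem 3]). *If a profinite group $G$ has an open subgroup $H$ that is a GGS pro-$p$ group, then $G$ has normal growth of type $n^{\log n}$.*

A *CMEA group* is a central extension of one elementary abelian $p$-group by another. For a finitely generated group $U$, let $\operatorname{rk}_{cm}U$ be the logarithm of the largest order of a CMEA quotient of $U$. This number is the same for $U$ and for its pro-$p$ completion. Write $d_\Gamma(N)$ for the least number of elements whose normal closure in $\Gamma$ is $N$.

**Theorem B** ([1, Theorem 2]). *Let $\Gamma$ be a $d$-generated group and $\Delta$ a normal subgroup of finite index.*

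1. *Let $\Psi\le\Delta$ be the preimage of the Frattini subgroup of the pro-$p$ completion of $\Delta$. Then $d_\Gamma(\Psi)\ge \operatorname{rk}_{cm}\Delta/(\Gamma:\Delta)-d$.*
2. *Let $c>0$. Suppose that infinitely many normal subgroups $U$ of $\Gamma$ lie in $\Delta$, have $p$-power index in $\Delta$, and satisfy $\operatorname{rk}_{cm}U>c(\Gamma:U)^2$. Then $\Gamma$ has normal growth of type $n^{\log n}$, even if only subgroups contained in $\Delta$ are counted.*

### Previous proofs

Mann [10] obtained the lower bound for free groups from large elementary abelian sections. The later proofs, including ours, also use such sections.

The only proofs of Theorems A and B that I know are those in [1], whose arXiv numbering I follow. Besides the classical Golod–Shafarevich theorem, they have three ingredients.

- **Counting submodules.** An induction on socle layers, due to Gerdau, finds a large isotypic semisimple section in a module [1, Lemma 9]. A lemma of Müller and Schlage-Puchta counts its submodules [1, Lemma 10]. This is used for Theorem B. Such a count is also needed to finish [1, Lemma 6], and hence Theorem A, because the subspace count of [1, Lemma 5] is for pro-$p$ groups only.
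- **Passing to a normal subgroup.** This uses the theorem of Ershov and Jaikin-Zapirain that open subgroups of GGS groups are GGS (see [3, 4]).
- **Finding large sections.** A two-case analysis compares numbers of normal generators with the layers of the Zassenhaus filtration [1, Lemma 8].

Hanany and Lubotzky [6] later proved that finitely generated large groups have characteristic subgroup growth of type $n^{\log n}$. Their proof also depends on [1, Lemmas 9 and 10].

### What is new

Sections 2–4 prove Theorems A and B without these three ingredients.

- The module theory is replaced by counting tuples (Lemma 1), which also gives an explicit constant.
- The Ershov–Jaikin-Zapirain theorem is replaced by the inclusion $P_n(K)\le P_n(H)$ for $K\le H$, where $P_n$ is the lower $p$-central series.
- The case analysis disappears, because the rank of $P_n(H)/P_{n+1}(H)$ equals the number of normal generators of $P_n(H)$.

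We keep the device of adding relators to a presentation, which [1] takes from Jaikin-Zapirain's appendix to [3]. Our step from exponential growth to infinitely many large layers is the ratio test, used similarly in [6].

Apart from textbook facts, our lower bounds use only the following classical theorem [5, 8, 11]. It is also used in [1], and the Appendix gives a short proof.

**Golod–Shafarevich theorem.** *If the pro-$p$ group $\langle X\mid R\rangle$ is finite, then $\delta_t(X,R)<0$ for every choice of degrees and every $0<t<1$.*

Section 5 is not needed for Theorems A and B. It answers the question that motivated them [1, Problem 2], which to my knowledge was open.

**Theorem C.** *Let $\Delta$ be a subgroup of finite index in a group $\Gamma$. If $\Delta$ has normal growth of type $n^{\log n}$, then so does $\Gamma$.*

## 2. Two lemmas

**Lemma 1.** *Let $L\le N$ be normal subgroups of finite index in a finitely generated abstract or profinite group $\Gamma$. Suppose that $N/L$ is elementary abelian of order $p^r$ and is centralized by a subgroup of index $m$ in $\Gamma$. Then at least $p^{r^2/(4m)-m/4}$ normal subgroups of $\Gamma$ lie between $L$ and $N$.*

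*Consequently, $\Gamma$ has normal growth of type $n^{\log n}$ if, for fixed $m$ and $\varepsilon>0$, it has such sections with $r$ arbitrarily large and $r\ge\varepsilon\log(\Gamma:N)$.*

*Proof.* Send each of the $p^{kr}$ ordered $k$-tuples in $N/L$ to its normal closure in $\Gamma/L$. Every element of $N/L$ has at most $m$ conjugates. So this closure has order at most $p^{km}$, and it contains at most $p^{k^2m}$ of the tuples. Hence there are at least $p^{kr-k^2m}$ different closures. If $k$ is an integer nearest to $r/(2m)$, then $kr-k^2m\ge r^2/(4m)-m/4$.

For the consequence, all these subgroups have index at most $n=(\Gamma:L)$, and $r\le\log n\le(1+1/\varepsilon)r$. ∎

The second lemma is the standard Nakayama lemma for pro-$p$ groups.

**Lemma 2.** *Let $N$ be an open normal subgroup of a pro-$p$ group $P$, which may be finite. If $(N:N^p[N,P])=p^r$, then $N$ is the normal closure of $r$ elements.*

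*Proof.* Let $M$ be the normal closure of $r$ elements that generate $N$ modulo $N^p[N,P]$. If $M\ne N$, then $M$ lies in a normal subgroup $M_1$ of $P$ that has index $p$ in $N$. As $P$ centralizes $N/M_1$, we get $M_1\ge MN^p[N,P]=N$, a contradiction. ∎

The *lower $p$-central series* of a group $U$ is defined by
$$P_1(U)=U,\qquad P_{n+1}(U)=P_n(U)^p[P_n(U),U].$$
Its terms are characteristic, and they have finite index if $U$ is finitely generated. Its layers $P_n(U)/P_{n+1}(U)$ are elementary abelian and are centralized by $U$.

## 3. Proof of Theorem A

Write $H=\langle X\mid R\rangle$ with $\delta=\delta_t(X,R)>0$. Let $K$ be the normal core of $H$ in $G$. The subgroups $P_n(K)$ are open and normal in $G$. Put
$$\ell_n=\log(G:P_n(K)),\qquad k_n=\log(P_n(H):P_{n+1}(H)).$$
Since $P_{n+1}(K)\le P_{n+1}(H)$, we have $\ell_{n+1}\ge k_n$.

By Lemma 2, $P_n(H)$ is the normal closure in $H$ of $k_n$ elements. Lift them to $P_n(F)$. Every element of $P_n(F)$ has degree at least $n$. This follows by induction from the identities $a^p-1=(a-1)^p$ and $ab-ba=(a-1)(b-1)-(b-1)(a-1)$ in $A$.

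Adding the lifts to $R$ gives a presentation of the finite group $H/P_n(H)$. The Golod–Shafarevich theorem therefore gives $\delta-k_nt^n<0$, and so
$$\ell_{n+1}>\delta t^{-n}\qquad\text{for all }n\ge1.$$

Choose $\varepsilon>0$ with $1+\varepsilon<1/t$. Then $\ell_{n+1}-\ell_n\ge\varepsilon\ell_n$ for infinitely many $n$, since otherwise $\ell_n=O((1+\varepsilon)^n)$. Apply Lemma 1 to the corresponding sections $P_n(K)/P_{n+1}(K)$, with $m=(G:K)$. ∎

*Remark.* These sections have rank at least $\frac{\varepsilon}{1+\varepsilon}\ell_{n+1}$. Letting $1+\varepsilon$ tend to $1/t$ gives the explicit bound
$$\limsup_{n\to\infty}\frac{\log s_G(n)}{\log^2 n}\ge\frac{(1-t)^2}{4(G:K)}.$$

## 4. Proof of Theorem B

Let $U$ be any normal subgroup of finite index $n$ in $\Gamma$. A group $E$ is CMEA exactly when $P_3(E)=1$, so $\operatorname{rk}_{cm}U=\log(U:P_3(U))$. By Schreier's bound $U$ is generated by $dn$ elements, so $\log(U:P_2(U))\le dn$. Thus $V=P_2(U)/P_3(U)$ has dimension at least $\operatorname{rk}_{cm}U-dn$. Each element of $V$ has at most $n$ conjugates under $\Gamma$, so
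$$d_{\Gamma/P_3(U)}(V)\ge\frac{\operatorname{rk}_{cm}U}{n}-d.\tag{1}$$
Taking $U=\Delta$ proves part 1, because $\Psi=P_2(\Delta)$.

For part 2, take $U$ as in the hypothesis. Its index $n$ can be arbitrarily large, since $\Gamma$ has finitely many subgroups of each index. Put
$$N=P_2(U),\qquad L=N^p[N,\Delta]\ge P_3(U),\qquad r=\log(N:L).$$
Both $N$ and $L$ are normal in $\Gamma$, and $\Delta$ centralizes the elementary abelian group $N/L$. By Lemma 2 in the finite $p$-group $\Delta/P_3(U)$, the group $V$ is the normal closure of $r$ elements. Hence (1) gives
$$r>cn-d,\qquad\text{while}\qquad\log(\Gamma:N)\le\log n+dn\le(d+1)n.$$
Lemma 1 applies with $m=(\Gamma:\Delta)$ and $\varepsilon=c/(2d+2)$. All the subgroups it produces lie in $\Delta$. ∎

## 5. A further application: proof of Theorem C

In this section logarithms are to base 2, and groups need not be finitely generated.

**Reduction.** Suppose $(U:K)=j$. A normal subgroup $N$ of $U$ is generated by $N\cap K$ and at most $\log j$ further cosets of $N\cap K$. Hence
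$$s_U(n)\le s_K(n)\,(jn)^{\log j}.$$
This gives the upper bound for $\Gamma$. In particular, $\Gamma$ has finitely many subgroups of each finite index. Applied to $\Delta$ and its core, the inequality also reduces the lower bound to the following claim.

> If $\Delta$ is normal of index $m$ in $\Gamma$ and $\log s_\Gamma(n)=o(\log^2n)$, then $\log s_\Delta(n)=o(\log^2n)$.

To prove the claim, fix $0<\varepsilon<1$ and let $n\ge2$ be so large that $s_\Gamma(mn^{3m})\le n^{\varepsilon^2\log n}$. Put $\lambda=(m+1)(\varepsilon\log n+1)$. In Steps 1–3 we also fix an integer $q$ with $2\le q\le n$.

**Notation.** Let $\mathcal L$ be the lattice of normal subgroups of finite index in $\Delta$. Call $N$ a *child* of $M\in\mathcal L$ if $M/N$ is a chief factor of $\Delta$ of order $q$. Its *type* is the isomorphism class of $M/N$ as a group with $\Delta$-action. Let $a(M)$ be the number of children of $M$.

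We use standard facts about direct products of minimal normal subgroups. If $N_1,\dots,N_j$ are children of $M$, then $M/\bigcap N_i$ is $\Delta$-isomorphic to the direct product of some of the $M/N_i$. Take all the children, and let $r_S(M)$ be the multiplicity of the type $S$ in this product. Counting its maximal $\Delta$-invariant subgroups gives
$$a(M)=\sum_S\ \sum_{0\le i<r_S(M)}e_S^{\,i}.\tag{2}$$
Here $e_S=|\operatorname{End}_\Delta S|\le q$ if $S$ is abelian, and $e_S=1$ otherwise. By the same count, a direct product of $j$ such factors has at most $q^j$ maximal $\Delta$-invariant subgroups.

**Step 1.** *If $M\in\mathcal L$ is normal in $\Gamma$ and $(\Delta:M)\le n^m$, then $a(M)\le q^{\lambda-1}$.*

This is the double count of Lemma 1, with intersections in place of closures. Let $k$ be the least integer with $q^k\ge n^\varepsilon$. Then $q^k\le n^2$ and $1\le k\le\varepsilon\log n+1$.

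Send each $k$-tuple of children of $M$ to the intersection of all their $\Gamma$-conjugates. This is an intersection of at most $km$ children, so it lies in at most $q^{km}$ children. It is normal in $\Gamma$ and has index at most $mn^mq^{km}\le mn^{3m}$. Therefore
$$a(M)^k\le q^{k^2m}s_\Gamma(mn^{3m})\le q^{k(km+\varepsilon\log n)}\le q^{k(\lambda-1)}.$$

**Step 2.** Conjugation by $\Gamma$ permutes the types, with orbits of size at most $m$. *Let $\mathcal S$ be a $\Gamma$-invariant set of types, and put $r=\sum_{S\in\mathcal S}r_S$. For every $M_0\in\mathcal L$ with $(\Delta:M_0)\le n$, there is an $M$ as in Step 1 with $r(M)\ge r(M_0)$.*

We use a lattice argument of the kind found in Chermak–Delgado [2] and Ikeda–Watanabe [7]. For $M\in\mathcal L$, let $M^*$ be the intersection of $M$ with all its children of type in $\mathcal S$. Then $(M:M^*)=q^{r(M)}$. For $M_1,M_2\in\mathcal L$ we have
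$$(M_1\cap M_2)^*\le M_1^*\cap M_2^*,\qquad (M_1M_2)^*\le M_1^*M_2^*.$$
The first inclusion holds because a child of $M_i$ either contains $M_1\cap M_2$ or meets it in a child of $M_1\cap M_2$ of the same type. The second holds because $M_1M_2/M_1^*M_2^*$ is generated by minimal normal subgroups of $\Delta/M_1^*M_2^*$ with types in $\mathcal S$, and so is a direct product of some of them.

Apply the identity $(\Delta:YZ)(\Delta:Y\cap Z)=(\Delta:Y)(\Delta:Z)$ to the pair $M_1,M_2$ and to the pair $M_1^*,M_2^*$. With the two inclusions, this gives
$$r(M_1M_2)+r(M_1\cap M_2)\ge r(M_1)+r(M_2).$$

Now maximize $r$ over the finitely many members of $\mathcal L$ that contain the $\Gamma$-core of $M_0$. By the inequality, a product of maximizers is a maximizer. So there is a unique largest maximizer $M$. It is normal in $\Gamma$ because $r$ is $\Gamma$-invariant, and $(\Delta:M)\le n^m$ because it contains the core.

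**Step 3.** *If $M_0\in\mathcal L$ and $(\Delta:M_0)\le n$, then $a(M_0)\le q^{(m+1)\lambda}$.*

Apply Step 2 to the set of all types. By (2) and Step 1,
$$\sum_S r_S(M_0)\le\sum_S r_S(M)\le a(M)\le q^\lambda.$$
Next apply Step 2 to the orbit of a single type $S$. The resulting $M$ is normal in $\Gamma$, so its multiplicities are constant on that orbit. Hence $r_S(M_0)\le m\,r_S(M)$. By (2) and Step 1, $e_S^{r_S(M)}\le q\max(1,a(M))\le q^\lambda$, and so $e_S^{r_S(M_0)}\le q^{m\lambda}$. Using (2) once more,
$$a(M_0)\le\sum_S r_S(M_0)\,e_S^{r_S(M_0)}\le q^{(m+1)\lambda}.$$

**Step 4.** Put $\kappa=(m+1)\lambda$. Every normal subgroup of index at most $n$ in $\Delta$ is the end of a chain descending from $\Delta$ through chief factors. Their orders $q_1,\dots,q_j$ have product at most $n$. By Step 3, at most $(q_1\cdots q_j)^\kappa$ chains have these orders. Hence
$$s_\Delta(n)\le\sum_{j\ge0}\ \sum_{\substack{q_1,\dots,q_j\ge2\\ q_1\cdots q_j\le n}}(q_1\cdots q_j)^\kappa\le n^{\kappa+2}\sum_{j\ge0}\Big(\sum_{q\ge2}q^{-2}\Big)^j\le3n^{\kappa+2}.$$
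Thus $\limsup\log s_\Delta(n)/\log^2n\le(m+1)^2\varepsilon$. As $\varepsilon$ was arbitrary, the claim follows. ∎

## Appendix: proof of the Golod–Shafarevich theorem

This is the classical argument in Vinberg's form [11]; see also [4].

Suppose that $P=\langle X\mid R\rangle$ is finite. Put $\rho_w=\mu(w)-1$ for $w\in R$, and omit from all sums any $w$ with $\rho_w=0$. Let $J$ be the ideal of $A$ generated by the $\rho_w$, and let $A_{>n}$ be the ideal of series of degree greater than $n$. Put
$$J_n=J+A_{>n},\qquad c_n=\dim A/J_n.$$
Then $c_n=0$ for $n<0$, and $c_0=1$. The homomorphism $F\to(A/J_n)^\times$ factors through $P$, and its image spans $A/J_n$. So $c_n\le|P|$, and $C=\sum c_nt^n$ is finite and positive.

Let $I=\bigoplus_xAu_x$, so that $A=\mathbb F_p\oplus I$. For $n\ge0$, the subspace
$$E=JI+A_{>n}=\bigoplus_{x\in X}J_{n-\deg x}\,u_x$$
has codimension $1+\sum_xc_{n-\deg x}$ in $A$. Since $J=JI+\sum_wA\rho_w$, we have $J_n=E+\sum_wA\rho_w$. Since $J_{n-\deg w}\,\rho_w\subseteq E$, the image of $A\rho_w$ in $A/E$ has dimension at most $c_{n-\deg w}$. Therefore
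$$1+\sum_{x\in X}c_{n-\deg x}\le c_n+\sum_{w\in R}c_{n-\deg w}.$$
Multiplying by $t^n$ and summing over $n\ge0$ gives
$$\frac1{1-t}+C\sum_{x\in X}t^{\deg x}\le C+C\sum_{w\in R}t^{\deg w}.$$
Hence $\delta_t(X,R)<0$. ∎

## References

1. Y. Barnea and J.-C. Schlage-Puchta, *Large normal subgroup growth and large characteristic subgroup growth*, J. Group Theory 23 (2020), 1–15. arXiv:1703.07866.
2. A. Chermak and A. Delgado, *A measuring argument for finite groups*, Proc. Amer. Math. Soc. 107 (1989), 907–914.
3. M. Ershov, *Kazhdan quotients of Golod–Shafarevich groups*, with appendices by A. Jaikin-Zapirain, Proc. London Math. Soc. 102 (2011), 599–636. arXiv:0908.3734.
4. M. Ershov, *Golod–Shafarevich groups: a survey*, Internat. J. Algebra Comput. 22 (2012). arXiv:1206.0490.
5. E. S. Golod and I. R. Shafarevich, *On the class field tower*, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261–272.
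6. L. Hanany and A. Lubotzky, *Characteristic subgroup growth*, arXiv:2510.04150 (2025).
7. H. Ikeda and J. Watanabe, *The Dilworth lattice of Artinian rings*, J. Commut. Algebra 1 (2009), no. 2.
8. H. Koch, *Galois Theory of $p$-Extensions*, Springer, 2002.
9. A. Lubotzky, *Enumerating boundedly generated finite groups*, J. Algebra 238 (2001), 194–199.
10. A. Mann, *Enumerating finite groups and their defining relations*, J. Group Theory 1 (1998), 59–64.
11. E. B. Vinberg, *On the theorem concerning the infinite-dimensionality of an associative algebra*, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 209–214.
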